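\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}

\newcommand{\C}{\mathbb{C}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\fb}{\mathbf{f}}
\newcommand{\gb}{\mathbf{g}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Id}{\mathrm{Id}}

\title{On one-step deflation and traces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hauenstein, Mourrain and Szanto showed that an isolated singular root of a polynomial system, together with the coefficients of its dual basis, is a simple root of an explicit system built from parametric multiplication matrices. This paper gives a short proof of their theorem in full generality. Over the local ring of the extended system, the parametric matrices are similar to the true multiplication matrices. Comparing traces determines the coordinates of the root, and the similarity then becomes the identity. The proof needs neither an analysis of the Jacobian nor the theory of inverse systems. We also give short proofs of their converse theorem and of their result on deflation by first differentials.
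\end{abstract}

\section{Introduction}

Newton's method loses its quadratic convergence at a multiple root $\xi$ of a polynomial system $\fb$. Deflation repairs this by passing to a larger system in which the root is simple. The construction of Hauenstein, Mourrain and Szanto \cite{HMS} does so in one step, and it recovers the local algebra at $\xi$ as well. Its unknowns are a point $\bz$ and the free entries $\mu$ of strictly triangular matrices $M_1(\mu),\dots,M_n(\mu)$. Its equations say that these matrices commute and that $\fb(\bz+M(\mu))$ annihilates the first basis vector. Their main theorem \cite[Theorem~4.11]{HMS} states that $\xi$ and the true multiplication matrices form a simple root of these equations.

The purpose of the present paper is to derive this theorem from the fact that similar matrices have equal traces.

\subsection{Related work.}

Iterative deflation is studied in \cite{LVZ,DLZ}, where each step adds variables, and in \cite{HW}, where each step adds minors of the Jacobian. In \cite{MM}, a simple root is reached directly, using the inverse system and a perturbation of the equations.

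The theorem considered here appeared in \cite{HMS15} and in its extended version \cite{HMS}. The proof in \cite{HMS} has three stages. First, the equations are shown to define a reduced point when $\bz$ is fixed at $\xi$ (Theorem~4.8). Second, a product formula for the parametric normal form is established, with an error term in the commutator ideal (Lemma~4.10). Third, a kernel vector of the Jacobian that moves $\bz$ is turned into a differential operator whose order exceeds that of the root. An induction with the product formula shows that this operator annihilates the ideal of $\fb$, and Macaulay duality gives a contradiction. In \cite{MMS}, a version for the equations of the integration method is deduced from \cite[Theorem~4.11]{HMS}. We know of no other proof.

The closest argument to ours is the first of these stages. We take two observations from it, and prove them again with $\bz$ free: evaluation at the parametric matrices annihilates the primary component at $\xi$, and for $\bz=\xi$ it sends the basis monomials to the unit vectors.

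The other ingredients are also familiar. Commuting matrices with a cyclic vector describe Hilbert schemes of points \cite{Nak,GLS,HJ}. A multiple root is located in \cite{CGT} by averaging a cluster of eigenvalues. The corresponding barycenter map splits the translations off the Hilbert scheme (see, e.g., \cite[\S2]{Sza}). We use these ideas, but none of the results.

\subsection{Contributions.}

We show that the second and third stages can be replaced by one trace computation. When $\bz$ is free, the images of the basis monomials are the columns of an invertible matrix $P$ satisfying
$$
\bigl((z_j-\xi_j)\,\Id+M_j(\mu)\bigr)\,P=P\,M_j(\nu),
$$
where the $M_j(\nu)$ are the true multiplication matrices. Traces give $\bz=\xi$. This forces $P=\Id$, and hence $\mu=\nu$. The resulting proof of Theorem~\ref{thm:main} needs no preliminary lemma, and it yields both Theorems~4.8 and~4.11 of \cite{HMS}.

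Sections~\ref{sec:converse} and~\ref{sec:first} treat two companion results of \cite{HMS}. They play no part in the proof of the main theorem.

\section{Preliminaries}

Let $\KK\subset\C$ be a field, let $\fb=(f_1,\dots,f_N)\in\KK[\bx]^N$ be a system in the variables $\bx=(x_1,\dots,x_n)$, and let $I$ be the ideal it generates in $\C[\bx]$. For an isolated root $\xi\in\C^n$ with maximal ideal $\m_\xi$, the primary component of $I$ at $\xi$ is
\begin{equation}\label{eq:Q}
Q=\{q\in\C[\bx]\;:\;sq\in I\text{ for some }s\in\C[\bx]\text{ with }s(\xi)\neq0\}.
\end{equation}
The \emph{multiplicity} of $\xi$ is $\delta=\dim\C[\bx]/Q$. Its \emph{order} is the least $o$ with $\m_\xi^{o+1}\subset Q$.

The \emph{local ring} of a system at a root is obtained from the polynomial ring by dividing by the equations and inverting every polynomial that is nonzero at the root. The root is isolated of multiplicity one, or \emph{simple}, exactly when this ring is $\C$.

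We write $\e_1,\dots,\e_n$ for the unit vectors of $\N^n$, and $u_0,\dots,u_{\delta-1}$ for the unit column vectors of length $\delta$.

\section{The multiplicity structure}

We first recall the construction of \cite{HMS}. Let $E=\{\alpha_0,\dots,\alpha_{\delta-1}\}\subset\N^n$ be listed by nondecreasing degree, with $\alpha_0=0$. We assume that $E$ is \emph{connected to $1$}: each $\alpha_i\neq0$ equals $\alpha_k+\e_j$ for some $k$ and $j$. Put $b_i=(\bx-\xi)^{\alpha_i}$ and $B=\{b_0,\dots,b_{\delta-1}\}$.

\begin{definition}[Orthogonal primal-dual pair]\label{def:pair}
Suppose that $B$ is a basis of $\C[\bx]/Q$. Let $[p]=(\Lambda_0(p),\dots,\Lambda_{\delta-1}(p))^t$ be the coordinate vector of $p$ in this basis, and put
$$
\nu_{\alpha_i,\beta}=\Lambda_i\bigl((\bx-\xi)^\beta\bigr).
$$
The basis $B$ and its dual basis $(\Lambda_i)$ form an \emph{orthogonal pair} if $\nu_{\alpha_i,\beta}=0$ whenever $|\beta|>|\alpha_i|$.
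\end{definition}

By Taylor's formula, $\Lambda_i(p)=\sum_\beta\nu_{\alpha_i,\beta}\,\partial^\beta p(\xi)/\beta!$. So $\nu$ lists the coefficients of the inverse system, and Definition~\ref{def:pair} restates the hypothesis on $B$ in \cite[Theorem~4.11]{HMS}.

\begin{definition}[Parametric matrices and normal form]\label{def:M}
For $j=1,\dots,n$, let $M_j(\mu)$ be the $\delta\times\delta$ matrix with entries
$$
M_j(\mu)_{i,k}=
\begin{cases}
1&\text{if }\alpha_k+\e_j=\alpha_i,\\
\mu_{\alpha_i,\alpha_k+\e_j}&\text{if }\alpha_k+\e_j\notin E\text{ and }|\alpha_i|>|\alpha_k|,\\
0&\text{otherwise,}
\end{cases}
$$
where the $\mu_{\alpha,\beta}$ are unknowns. With further unknowns $\bz=(z_1,\dots,z_n)$, put
$$
\Nc_{\bz,\mu}(p)=\sum_{\gamma\in\N^n}\frac{\partial^\gamma p(\bz)}{\gamma!}\,
M_1(\mu)^{\gamma_1}\cdots M_n(\mu)^{\gamma_n}\,u_0 .
$$
\end{definition}

For an orthogonal pair, the $(i,k)$ entry of $M_j(\nu)$ equals $\nu_{\alpha_i,\alpha_k+\e_j}$ in all three cases. The definitions therefore give the following properties.
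\begin{itemize}
\item[(a)] Each $M_j(\mu)$ is strictly lower triangular, and each unknown $\mu_{\alpha,\beta}$ is an entry of some $M_j(\mu)$.
\item[(b)] If $\alpha_i=\alpha_k+\e_j$, then $M_j(\mu)\,u_k=u_i$.
\item[(c)] $M_j(\nu)$ is the matrix of multiplication by $x_j-\xi_j$ on $\C[\bx]/Q$ in the basis $B$.
\end{itemize}

\subsection{The simple root of the extended system}

\begin{theorem}[{\cite[Theorems~4.8 and~4.11]{HMS}}]\label{thm:main}
Let $\xi$ be an isolated root of $\fb\in\KK[\bx]^N$, and let $B$ and $\nu$ come from an orthogonal pair for $\C[\bx]/Q$. Then the system in $\KK[\bz,\mu]$
\begin{equation}\label{eq:sys}
\begin{cases}
\Nc_{\bz,\mu}(f_l)=0&\text{for }l=1,\dots,N,\\
M_i(\mu)M_j(\mu)-M_j(\mu)M_i(\mu)=0&\text{for }i,j=1,\dots,n
\end{cases}
\end{equation}
has exactly one root with $\bz=\xi$, namely $(\xi,\nu)$. This root is isolated and has multiplicity one.
\end{theorem}

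\begin{proof}
By (c), the $M_j(\nu)$ commute and $\Nc_{\xi,\nu}(f_l)=[f_l]=0$, so $(\xi,\nu)$ is a root. Let $R$ be the local ring of \eqref{eq:sys} at any root $(\xi,\eta)$. It suffices to show that $\bz=\xi$ and $\mu=\nu$ in $R$, for then $\eta=\nu$ and $R=\C$.

The matrices $X_j=z_j\Id+M_j(\mu)$ commute over $R$, so we can define
$$
\Phi:\C[\bx]\to R^\delta,\qquad \Phi(p)=p(X_1,\dots,X_n)\,u_0 .
$$
We have $\Phi(pq)=p(X)\Phi(q)$, and $\Phi(f_l)=\Nc_{\bz,\mu}(f_l)=0$ by Taylor's formula. Thus $\Phi(I)=0$. For $q\in Q$ and $s$ as in \eqref{eq:Q}, this gives $s(X)\Phi(q)=0$. By (a), $s(X)$ is triangular with the unit $s(\bz)$ on its diagonal. Hence $\Phi(Q)=0$.

It follows that $\Phi(p)=P\,[p]$ for all $p$, where $P$ is the square matrix with columns $\Phi(b_0),\dots,\Phi(b_{\delta-1})$. Taking $p=(x_j-\xi_j)b_k$ for each $k$ and using (c), we get
\begin{equation}\label{eq:sim}
\bigl((z_j-\xi_j)\,\Id+M_j(\mu)\bigr)\,P=P\,M_j(\nu).
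\end{equation}

Let $\mathfrak a$ be the proper ideal of $R$ generated by the $z_j-\xi_j$. We have $\Phi(b_0)=u_0$. If $\alpha_i=\alpha_k+\e_j$, induction on the degree and (b) give
$$
\Phi(b_i)=(X_j-\xi_j\Id)\,\Phi(b_k)\equiv M_j(\mu)\,u_k=u_i \pmod{\mathfrak a}.
$$
So $P\equiv\Id\pmod{\mathfrak a}$, and $P$ is invertible because $R$ is local.

By \eqref{eq:sim}, the matrices $(z_j-\xi_j)\Id+M_j(\mu)$ and $M_j(\nu)$ are then similar. By (a), their traces are $\delta\,(z_j-\xi_j)$ and $0$. Therefore $\bz=\xi$ in $R$, so $\mathfrak a=0$ and $P=\Id$. Now \eqref{eq:sim} reads $M_j(\mu)=M_j(\nu)$, and $\mu=\nu$ by (a).
\end{proof}

The ideal-theoretic form in which \cite[Theorem~4.8]{HMS} is stated follows at once, as does the application to Newton's method.

\begin{corollary}
At $\bz=\xi$, the equations \eqref{eq:sys} generate the maximal ideal of $\nu$ in $\C[\mu]$. Moreover, a square system of generic linear combinations of the equations \eqref{eq:sys} has a nonsingular Jacobian at $(\xi,\nu)$.
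\end{corollary}

\begin{proof}
By the theorem and the Nullstellensatz, the quotient of $\C[\mu]$ by the specialized equations has just one maximal ideal. It thus equals its localization at $\nu$, which is a nonzero quotient of $R=\C$. The second claim holds because the Jacobian at a simple root has full column rank.
\end{proof}

\begin{remark}\label{rem:scope}
The proof of Theorem~\ref{thm:main} uses the shape of the matrices only through (a)--(c). In Definition~\ref{def:M} we placed unknowns where $|\alpha_i|>|\alpha_k|$, as in \cite[Definition~4.15]{HMS}. One may instead place them wherever $i>k$ and $\alpha_k+\e_j\notin E$, as in \cite[Definition~4.5]{HMS}. Properties (a)--(c) still hold, so the theorem is proved for both conventions. The proof also works over any algebraically closed field in which $\delta\neq0$, with $\partial^\gamma p/\gamma!$ read as a Taylor coefficient.
\end{remark}

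\subsection{Isolated roots of deflation ideals}\label{sec:converse}

The system \eqref{eq:sys}, with the matrices of Definition~\ref{def:M}, depends only on $\fb$ and $E$. It generates the $E$-deflated ideal of \cite{HMS}. In this subsection $E$ is any set of $\delta$ exponents that is connected to $1$ and listed by degree, and no root of $\fb$ is given. The proof below keeps the idea of \cite{HMS}, which is to perturb the last element of the dual basis, but it does without the border basis criterion.

\begin{theorem}[{\cite[Theorem~4.17]{HMS}}]
Let $(\xi,\eta)$ be an isolated root of \eqref{eq:sys}, and let $t=|\alpha_{\delta-1}|$. Then $\xi$ is a root of $\fb$, and $B$ is a basis of $\C[\bx]/(I+\m_\xi^{t+1})$. Together with its dual basis it forms an orthogonal pair, whose coefficients $\nu_{\alpha,\beta}$ agree with the coordinates $\eta_{\alpha,\beta}$.
\end{theorem}

In \cite{HMS} the ideal is written $I_\xi+\m_\xi^{t+1}$, with $I_\xi$ the intersection of the primary components of $I$ inside $\m_\xi$. The two ideals are equal, since both contain $\m_\xi^{t+1}$ and they have the same localization at $\xi$.

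\begin{proof}
Translate $\xi$ to the origin and write $\m=\m_\xi$. The kernel $K$ of the map $\Phi(p)=p(M(\eta))\,u_0\in\C^\delta$ is an ideal containing $I$. By (b), and because $M_j(\eta)_{i,k}=0$ unless $|\alpha_i|>|\alpha_k|$, the map $\Phi$ and its coordinates $\Phi_i$ satisfy
\begin{equation}\label{eq:graded}
\Phi(b_k)=u_k,\qquad \Phi_i\bigl(\m^{|\alpha_i|+1}\bigr)=0 .
\end{equation}
So $\C[\bx]=\operatorname{span}(B)\oplus K$, and $B$ and $(\Phi_i)$ form an orthogonal pair for $\C[\bx]/K$ with coefficients $\eta$. Also $K':=I+\m^{t+1}\subset K\subset\m$. It remains to prove $K'=K$.

Suppose not. Then $K'+\m K\neq K$, since iterating an equality would give $K=K'+\m^{t+1}K=K'$. Hence some linear form $\lambda\neq0$ on $\C[\bx]$ vanishes on $B$ and on $K'+\m K$. For $c\in\C$, put
$$
\Phi^c(p)=\Phi(p)+c\,\lambda(p)\,u_{\delta-1},\qquad \eta^c_{\alpha_i,\beta}=\Phi^c_i(\bx^\beta).
$$
The map $\Phi^c$ still satisfies \eqref{eq:graded}, so column $k$ of $M_j(\eta^c)$ is $\Phi^c(x_jb_k)$. That is,
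$$
\Phi^c(x_jp)=M_j(\eta^c)\,\Phi^c(p)
$$
for $p\in B$. For $p\in K$ both sides vanish, because $x_jp\in\m K$ and $M_j(\eta^c)u_{\delta-1}=0$. So the identity holds for all $p$. As $\Phi^c$ is onto, the $M_j(\eta^c)$ commute, and $\Phi^c(p)=p(M(\eta^c))\,u_0$. Since $\Phi^c(I)=0$, the point $(\xi,\eta^c)$ is a root of \eqref{eq:sys}. Finally, $\eta^c$ is affine in $c$ and determines $\Phi^c$, hence $c$. These roots form a line through $(\xi,\eta)$, a contradiction.
\end{proof}

\section{Deflation using first differentials}\label{sec:first}

The other construction of \cite{HMS} adds no variables. It appends $Df_1,\dots,Df_N$ to $\fb$ for one or more derivations $D=\sum_j v_j(\bx)\,\partial_j$ with polynomial coefficients, chosen so that $v(\xi)$ is a nonzero vector in the kernel of the Jacobian of $\fb$ at $\xi$. Here too the inverse system can be avoided. We work with the primary ideal itself, in the spirit of the symbolic deflation of \cite{LVZ}.

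\begin{proposition}[{\cite[Propositions~3.5 and~3.6]{HMS}}]
Let $\xi$ be an isolated multiple root of $\fb$ of order $o$, and let $\gb$ be obtained from $\fb$ as above. Then $\xi$ is a root of $\gb$ of smaller order and smaller multiplicity. In particular, at most $o$ such steps make $\xi$ simple.
\end{proposition}

\begin{proof}
The kernel condition gives $\gb(\xi)=0$. Let $Q'\supset Q$ be the primary component of $\langle\gb\rangle$ at $\xi$, and let $D$ be one of the derivations. The product rule gives $D(I)\subset\langle\gb\rangle$. If $sq\in I$, then $s^2Dq=sD(sq)-sq\,Ds\in\langle\gb\rangle$, so $D(Q)\subset Q'$.

Choose affine coordinates with $\xi=0$ and $v(\xi)=\e_1$. For $|\gamma|=o$ we have $x_1\bx^\gamma\in Q$ and
$$
D(x_1\bx^\gamma)\equiv(\gamma_1+1)\,\bx^\gamma\pmod{\m_\xi^{o+1}}.
$$
Since $\m_\xi^{o+1}\subset Q'$, we get $\m_\xi^{o}\subset Q'$, whereas $\m_\xi^o\not\subset Q$. So the order drops and $Q'\neq Q$. A root of order $0$ is simple.
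\end{proof}

\section{Examples}

\subsection{A triple root}

We follow the proof of Theorem~\ref{thm:main} on the system
$$
f_1=x_1-x_2+x_1^2,\qquad f_2=x_1-x_2+x_2^2
$$
from \cite[Example~4.14]{HMS}, at $\xi=(0,0)$. Since $f_2\equiv x_1^3(2+x_1)$ modulo $f_1$, we have $Q=\langle f_1,x_1^3\rangle$. For $B=\{1,x_1,x_1^2\}$,
$$
M_1=\begin{bmatrix}0&0&0\\1&0&0\\0&1&0\end{bmatrix},\quad
M_2(\mu)=\begin{bmatrix}0&0&0\\\mu_1&0&0\\\mu_2&\mu_3&0\end{bmatrix},\quad
P=\begin{bmatrix}1&z_1&z_1^2\\0&1&2z_1\\0&0&1\end{bmatrix},
$$
and $\nu=(1,1,1)$. The traces give $3z_1=3z_2=0$ in $R$. Then $P=\Id$, and \eqref{eq:sim} for $j=2$ gives $\mu_1=\mu_2=\mu_3=1$.

\subsection{One variable}

For $f=x^\delta$ and $B=\{1,x,\dots,x^{\delta-1}\}$ there are no unknowns $\mu$, and \eqref{eq:sys} is
$$
\binom{\delta}{i}z^{\delta-i}=0\qquad\text{for }i=0,\dots,\delta-1 .
$$
Only the last equation has a linear term, and it is the trace equation $\delta z=0$. If the characteristic divides $\delta$, the root is therefore not simple. So the condition $\delta\neq0$ in Remark~\ref{rem:scope} cannot be dropped.

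\end{document}
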